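\documentclass[11pt]{amsart}
\usepackage{amssymb,dsfont,hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\dG}{\mathrm d\Gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\sd}{\mathsf d}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{The light cone of Bose--Einstein condensates in disordered media}
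\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study $N$ bosons on $\Z^d$ with mean-field coupling $U/N$ in a random or quasi-periodic potential of strength $\lambda$. We prove a light cone for the error of the Hartree approximation that holds at fixed large $\lambda$, for all distances, times and particle numbers. The particles move at a speed smaller than any power of $1/\lambda$. The error is much faster: in the random model, its speed is of exact order $\min\{|U|,|U|^{1/2}\}/\log\lambda$. The constants in the upper and lower bounds agree at $|U|=4$ and asymptotically as $U\to0$.
\end{abstract}
\maketitle

\section{Introduction}

A single quantum particle in a strong random potential does not spread \cite{FS,AM}. Much less is known in the presence of interactions. For the nonlinear Schr\"odinger equation, localization has been proved up to long finite times \cite{WZ,CSW}. For strongly disordered spin systems in any dimension, McDonough, Lemm and Lucas \cite{MLL} obtained a Lieb--Robinson velocity that is smaller than any power of the inverse disorder.

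Lemm, Rademacher and Zhang \cite{LRZb} initiated the corresponding study of mean-field bosons, following their work \cite{LRZa} on systems without disorder. They showed that the error of the Hartree approximation crosses a given distance as slowly as desired, provided that the disorder is large in terms of that distance. A fixed system is thereby controlled only on a bounded range of scales. Recent numerical work of Yang, Zhang and Ying \cite{YZY} finds logarithmic spreading of the error at intermediate times. This raises the following question.

\medskip
\emph{Problem 1:} At a fixed disorder strength, how fast does the mean-field error spread?
\medskip

We determine the order of the speed, and in some regimes its sharp constant.

\subsection{Summary of setup and main result}
Start from a pure condensate that vanishes on the ball $B_{r+\rho}$, where $r\le\rho$. Let $\Err(t)$ be the largest error that the Hartree approximation makes at time $t$ on a one-body observable of norm one in $B_r$. The main theorem of \cite{LRZb} assumes a linear and a nonlinear localization condition, called (C1) and (C2) there. It states that for each $c>0$ and $\lambda\ge\lambda_*(c,\rho,d)$,
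\begin{equation}\label{old}
\Err(t)\le C(r,d)\Big(\frac{e^{K'(t-\rho/c)}}{N}+\frac{e^{K't}}{N^2}\Big),\qquad t\le\rho/c,
\end{equation}
with some $K'=K'(U)$.

For both classes of potentials treated in \cite{LRZb}, we prove that
\begin{equation}\label{new}
\Err(t)\le C\lambda^{-(2-\varepsilon)\rho}\min\Big\{\frac{e^{(K+\varepsilon)t}}N,\ e^{\nu t}\Big\},\qquad t\ge0 .
\end{equation}
Here $\varepsilon>0$ is arbitrary, $K\le|U|$, and $\nu$ is smaller than any prescribed power of $1/\lambda$. Neither $C$ nor the threshold for $\lambda$ depends on $r,\rho,t,N$ or the condensate. Taking $\log\lambda\ge(K+1)/c$ gives \eqref{old} without the term $e^{K't}/N^2$, which has no spatial decay. No localization of the Hartree flow is assumed.

By \eqref{new}, the error is $o(1/N)$ outside a cone whose speed is of order $1/\log\lambda$. One might hope that the true speed is zero, or at least comparable to $\nu$. Our lower bound shows that this is false. In a random potential there are stationary condensates that are dynamically unstable. They amplify quantum fluctuations exponentially in time, and these fluctuations are visible in the exponential tail of the unstable mode. The same construction shows that the exponent $2$ in \eqref{new} is optimal.

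\subsection{Organization of the paper}
Section \ref{s2} states the results. Section \ref{s3} contains global bounds on fluctuations. Section \ref{s4} proves the propagation bound for particles, and Section \ref{s5} combines the two to prove \eqref{new}. The lower bound is proved in Section \ref{s6}. Section \ref{s7} verifies our assumption in the examples.

\section{Setup and main results}\label{s2}

Let $d\ge1$, $U\in\mathbb R$, $\lambda\ge1$ and $v:\Z^d\to[-1,1]$. Let $h=-\Delta+\lambda v$, where $\Delta$ is the adjacency matrix of $\Z^d$. On the bosonic Fock space over $\ell^2=\ell^2(\Z^d)$ we consider
\[
H_N=\dG(h)+\frac U{2N}\sum_x a_x^*a_x^*a_xa_x .
\]
For $\|\varphi_0\|=1$, let $\psi_t=e^{-itH_N}\varphi_0^{\otimes N}$ and let $\gamma_t$ be its one-particle density matrix, with $\Tr\gamma_t=N$. Let $\varphi_t$ solve
\begin{equation}\label{NLS}
i\partial_t\varphi_t=(h+U|\varphi_t|^2)\varphi_t,
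\end{equation}
and put $p_t=|\varphi_t\rangle\langle\varphi_t|$. The error in a set $X\subset\Z^d$ is
\[
\Err_X(t)=\sup\Big\{\big|\Tr\big((\tfrac1N\gamma_t-p_t)O\big)\big|:\ O=\one_XO\one_X,\ \|O\|\le1\Big\}.
\]

\medskip\noindent\textbf{Notation.} We write $|x|=\sum_i|x_i|$, $B_r(y)=\{x:|x-y|\le r\}$, $B_r=B_r(0)$ and $\cN_X=\dG(\one_X)$. The projection onto the site $x$ is $\one_x$. Throughout, $0<r\le\rho$ and $R=r+\rho$.

\subsection{Assumptions}
Fix $0<\delta\le1/6$ and an integer $n\ge1$. Let $\mathcal M(x)$ be the set of nonzero $m:\Z^d\to\Z$ with $\sum_y|m(y)|\le2n$ that are supported in a connected set of at most $n+1$ sites containing $x$. Call $x$ \emph{resonant} if $|m\cdot v|<\lambda^{-\delta}$ for some $m\in\mathcal M(x)$.

\begin{itemize}
\item[(NR)] There is $\rho_0\ge0$ such that, for every integer $\ell>\rho_0$, every self-avoiding path of $\ell$ steps starting in $B_{\ell^2}$ contains at most $\delta\ell/2$ resonant sites. Moreover,
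\[
\vartheta:=C_0n^2\lambda^{-\delta}\le1/6,
\]
where $C_0=C_0(d,U)$ is fixed in the proof of Proposition \ref{weighted}.
\end{itemize}
The rates in our bounds are
\[
K=\min\big\{|U|,\,16\sqrt{d|U|}\big\},\qquad \nu=\lambda\vartheta^n,\qquad \nu'=\nu+6|U|\vartheta .
\]

\subsection{Main results}

\begin{theorem}[Main result: light cone for the mean-field error]\label{main}
Assume {\rm(NR)}. There is $C=C(d,U)$ such that for all $\rho\ge\rho_0$, $N\ge1$, $t\ge0$ and all normalized $\varphi_0$ vanishing on $B_R$,
\[
\Err_{B_r}(t)\le C\lambda^{-(2-6\delta)\rho}\min\Big\{\frac{(1+t)^4e^{(K+\nu')t}}{N},\ e^{\nu t}\Big\}.
\]
\end{theorem}

The second bound in the minimum comes from an estimate that holds for all initial states.

\begin{theorem}[Slow propagation of particles]\label{particles}
Assume {\rm(NR)} and let $\rho\ge\rho_0$. For every normalized bosonic $N$-particle state, evolved by $H_N$,
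\[
\langle\cN_{B_r}\rangle_t\le2e^{\nu t}\big(\langle\cN_{B_R}\rangle_0+N\lambda^{-(2-6\delta)\rho}\big),\qquad t\ge0 .
\]
\end{theorem}

For $U\ne0$, let $k>0$ solve $k^3+2k=|U|$, and set
\[
\kappa(U)=\max\big\{k,\ \sqrt{2(|U|-2)_+}\big\}.
\]
By the \emph{random model} we mean that the $v(x)$ are independent and uniform on $[0,1]$.

\begin{theorem}[Lower bound]\label{lower}
Consider the random model with $U\neq0$. Let $\varepsilon,\tau>0$ and $\lambda\ge\lambda_*(\varepsilon,\tau,d,U)$. Almost surely, the following holds for all sufficiently large $\rho$. Let $T=\tau\rho\log\lambda$ and $r=\rho$; if $d=1$, any $r\in[2,\rho]$ is allowed. For every integer
\[
1\le N\le e^{2\kappa(U)T}\lambda^{-\varepsilon\rho}
\]
there are a normalized, compactly supported $\varphi_0$ vanishing on $B_R$, a time $t\in[0,T]$ and a ball $X\subset B_r$ of radius one such that
\[
\Err_X(t)\ge\lambda^{-(2+\varepsilon)\rho}.
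\]
\end{theorem}

Define the \emph{speed of the error} $c_*$ as the infimum of all $c>0$ for which
\[
\limsup_{\rho\to\infty}\ \sup N\Err_{B_r}(t)<\infty .
\]
The supremum runs over $N\ge1$, $r\le\rho$, $0\le t\le\rho/c$ and normalized $\varphi_0$ vanishing on $B_R$.

\begin{corollary}[Speed of the error]\label{speed}
In the random model with $U\ne0$, for $\varepsilon>0$ and $\lambda\ge\lambda_*(\varepsilon,d,U)$, almost surely
\[
\frac{\kappa(U)-\varepsilon}{\log\lambda}\le c_*\le\frac{K/2+\varepsilon}{\log\lambda}.
\]
\end{corollary}
\begin{proof}
The upper bound follows from Theorem \ref{main} and Proposition \ref{random} below, with $\delta$ small. For the lower bound, fix $\tau>1/\kappa(U)$. Apply Theorem \ref{lower} with an accuracy $\varepsilon'<\kappa(U)\tau-1$ and the largest permitted $N$. Then
\[
N\Err_X(t)\ge\tfrac12\lambda^{2(\kappa(U)\tau-1-\varepsilon')\rho}\to\infty,
\]
so $c_*\ge1/(\tau\log\lambda)$.
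\end{proof}

Both $\kappa(U)$ and $K$ are comparable to $\min\{|U|,|U|^{1/2}\}$, with constants depending only on $d$. At $|U|=4$ we have $\kappa(U)=K/2=2$, so $c_*\log\lambda\to2$. For small $U$ we have $K=|U|$ and
\[
\tfrac12|U|\,(1-U^2/8)\le\kappa(U)\le\tfrac12|U|.
\]
Hence $c_*\sim|U|/(2\log\lambda)$ as first $\lambda\to\infty$ and then $U\to0$.

\subsection{Examples}
In both examples $\delta\in(0,1/6]$ is arbitrary.

\begin{proposition}[Quasi-periodic potential]\label{qp}
Let $v(x)=\cos2\pi(\theta+x\cdot\alpha)$, where the numbers $e^{2\pi i\alpha_1},\dots,e^{2\pi i\alpha_d}$ are algebraically independent over $\mathbb Q$. This holds for almost every $\alpha$. Given $M>0$, there is $n$ such that for all large $\lambda$, Condition {\rm(NR)} holds for every $\theta$, with $\nu\le\lambda^{-M}$. The measure of the set of $\theta\in[0,1]$ for which $\rho_0=0$ tends to one as $\lambda\to\infty$.
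\end{proposition}

\begin{proposition}[Random potential]\label{random}
In the random model there is $n=n(\lambda)$ such that for all large $\lambda$, Condition {\rm(NR)} holds almost surely, with $\nu\le e^{-c_1(\log\lambda)^2}$ and $c_1=c_1(d,\delta)>0$. The probability that $\rho_0=0$ tends to one as $\lambda\to\infty$.
\end{proposition}

In both cases $\nu'\to0$ as $\lambda\to\infty$, so Theorem \ref{main} gives \eqref{new} for all $\rho\ge\rho_0$.

\subsection{Discussion}
The closest earlier result is \eqref{old}, whose proof uses an interaction picture for the fluctuation dynamics. Our upper bound instead removes one particle and lets it move in the field of the others. This bounds the local error by the global error times the probability of tunnelling to $B_r$. It also removes (C2) and the $N^{-2}$ term from the abstract theorem of \cite{LRZb}; see Remark \ref{abstract}.

Several ingredients are borrowed. Global error bounds of the form $Ce^{Ct}/N$ are known \cite{RS,CLS}, and we use Pickl's counting of excitations \cite{P} to obtain a sharp rate. Non-resonance along paths, and the resulting superpolynomially small speed, appear for spins in \cite{MLL}. The cancellation of resonant terms by time reversal is used in \cite{RMS,DHP}. Localized stationary states in random potentials go back to \cite{AF}, and instabilities of few-site systems to \cite{ELS}. That instability destroys the mean-field approximation is familiar in physics \cite{CD,HW}. The cone argument in Section \ref{s6} is a standard device of discrete unique continuation \cite{LZ}.

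Theorem \ref{lower} concerns special condensates, and Corollary \ref{speed} uses particle numbers that are exponentially large in $\rho$. There is thus no conflict with the numerics of \cite{YZY}.

Three questions remain open here. We do not determine the limit of $c_*\log\lambda$ for general $U$. We prove no lower bound for quasi-periodic potentials. Finally, we do not know whether the speed of the particles is zero at fixed $\lambda$.

\section{Fluctuations around the Hartree evolution}\label{s3}

In this section $v$ is arbitrary. We study the gas with one particle removed,
\[
\chi_t=e^{-itH_N}\varphi_0^{\otimes(N-1)},
\]
where the coupling is still $U/N$. Put $q_t=1-p_t$ and $\cN=\dG(q_t)$. For bounded self-adjoint $J$, let
\[
\cF_t(J)=\tfrac1N\dG(J)-\langle\varphi_t,J\varphi_t\rangle .
\]
Define $\sigma_t\in(0,1]$ and the trace class operator $D_t$ by
\[
\sigma_t^2=\tfrac1N\langle\chi_t,(\cN+1)\chi_t\rangle,\qquad \Tr(JD_t)=\langle\chi_t,\cF_t(J)\chi_t\rangle .
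\]
We often omit the index $t$.

\begin{lemma}\label{family}
If $J_i$ are self-adjoint and $\sum_iJ_i^2\le1$, then $\sum_i\|\cF(J_i)\chi\|^2\le16\sigma^2$.
\end{lemma}
\begin{proof}
On $N-1$ particles, $N\cF(J_i)=S_i+S_i^*+M_i$, where
\[
S_i=a^*(qJ_i\varphi)a(\varphi),\qquad M_i=\dG(qJ_iq)-\langle\varphi,J_i\varphi\rangle(\cN+1).
\]
The operator $\Pi=\sum_i|qJ_i\varphi\rangle\langle qJ_i\varphi|$ has trace at most one. We claim that
\begin{equation}\label{SM}
\sum_iS_iS_i^*\le N\|\Pi\|\cN,\quad \sum_iS_i^*S_i\le N(\|\Pi\|\cN+1),\quad \sum_iM_i^2\le4(\cN+1)^2 .
\end{equation}
The first two sums equal $(N-\cN)\dG(\Pi)$ and $(N-1-\cN)(\dG(\Pi)+\Tr\Pi)$. For the third, use $\dG(qJq)^2\le\cN\,\dG(qJ^2q)$ and $\sum_i\langle\varphi,J_i\varphi\rangle^2\le1$. The lemma follows from \eqref{SM} and $\cN+1\le N$.
\end{proof}

We apply this to $J_x=\one_x$ and to $J_x=i[\one_x,J]$. In the latter case,
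\[
\sum_xJ_x^2\le2\sum_x(J\one_xJ+\one_xJ^2\one_x)\le4\|J\|^2.
\]
Therefore
\begin{equation}\label{two}
b_t^2:=\sum_x\|\cF(\one_x)\chi\|^2\le16\sigma_t^2,\qquad \sum_x\|\cF(i[\one_x,J])\chi\|^2\le64\|J\|^2\sigma_t^2 .
\end{equation}

\begin{proposition}\label{global}
With $C=C(d,U)$, for all $t\ge0$,
\[
\sigma_t^2\le C(1+t)^2e^{Kt}/N,\qquad \|D_t\|_{\HS}\le C(1+t)^3e^{Kt}/N .
\]
\end{proposition}
\begin{proof}
Up to a scalar, $H_N=\dG(h+U|\varphi_t|^2)+\mathcal V$, where $\mathcal V=\frac{UN}2\sum_x\cF(\one_x)^2$. Hence $\frac d{dt}\langle f(\cN)\rangle=\langle i[\mathcal V,f(\cN)]\rangle$ in the state $\chi_t$. Moreover, for fixed $J$,
\begin{equation}\label{heis}
\partial_t\cF(J)+i[H_N,\cF(J)]=\cF(i[h+U|\varphi|^2,J])+\frac U{2N}\sum_x\big\{\cF(\one_x),\dG(i[\one_x,J])\big\},
\end{equation}
where the braces denote the anticommutator.

\textbf{Bound on $\sigma_t$ with rate $|U|$.} For the family $\one_x$ we have $\Pi=q|\varphi|^2q$, and $\|\Pi\|\le\frac12$. Indeed, if $u\perp\varphi$, the numbers $c_x=\overline{\varphi(x)}u(x)$ sum to zero. So $\|c\|_\infty\le\frac12\|c\|_1$ and $\|c\|_2^2\le\frac12\|c\|_1^2\le\frac12\|u\|^2$.

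Let $P_k$ project onto $\cN=k$. The parts of $\mathcal V$ that raise $\cN$ by two and by one are $\frac U{2N}\sum_xS_x^2$ and $\frac U{2N}\sum_x\{S_x,M_x\}$. By \eqref{SM} and Cauchy--Schwarz,
\[
\|P_{k+2}\mathcal VP_k\|\le\tfrac14|U|(k+2),\qquad \|P_{k+1}\mathcal VP_k\|\le\sqrt{2/N}\,|U|(k+2)^{3/2}.
\]
Take $f(k)=\min\{k,L\}+2$ with $L>0$, and write $c_k=\|P_k\chi\|$. For $k<L$ we have $k+2=f(k)\le f(k+j)$, so
\[
\frac d{dt}\langle f(\cN)\rangle\le|U|\sum_{k<L}(k+2)\Big(c_kc_{k+2}+3\sqrt{\tfrac{L+2}N}\,c_kc_{k+1}\Big)\le|U|\Big(1+3\sqrt{\tfrac{L+2}N}\Big)\langle f(\cN)\rangle .
\]
For a given final time $t$, choose $L=N(1+|U|t)^{-2}$. Then $\cN+1\le(1+|U|t)^2f(\cN)$. If $|U|t\le\log N$, then $|U|t\sqrt{(L+2)/N}\le3$, and Gronwall's lemma gives
\[
\sigma_t^2\le C(1+|U|t)^2e^{|U|t}/N.
\]
If $|U|t>\log N$, this bound follows from $\sigma_t\le1$.

\textbf{Bound on $\sigma_t$ with rate $16\sqrt{d|U|}$.} Since $\langle\varphi,[\one_x,q]\varphi\rangle=0$,
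\[
\frac d{dt}\sigma^2=U\sum_x\re\langle\cF(\one_x)\chi,\cF(i[\one_x,q])\chi\rangle\le8|U|b\sigma .
\]
By \eqref{heis}, \eqref{two} and $\|\Delta\|=2d$, also $\frac d{dt}b^2\le32d\,b\sigma$. Thus $\dot\sigma\le4|U|b$ and $\dot b\le16d\sigma$. As $b_0\le4\sigma_0=4N^{-1/2}$, we obtain $\sigma_t\le CN^{-1/2}e^{8\sqrt{d|U|}\,t}$.

\textbf{Bound on $D_t$.} Let $g$ be the diagonal part of $D$. The expectation of \eqref{heis} is
\[
\Tr(J\dot D)=\Tr(i[h+U|\varphi|^2,J]D)+U\Tr(i[p,g]J)+U\sum_x\re\langle\cF(\one_x)\chi,\cF(i[\one_x,J])\chi\rangle .
\]
By \eqref{two}, the last term is at most $32|U|\|J\|\sigma^2$ in modulus. The norm $\|[p,g]\|_{\HS}^2$ is twice the variance of $g$ under the probability distribution $|\varphi|^2$. It is therefore at most $\frac12(\sup g-\inf g)^2\le\|g\|_{\HS}^2$. The choices $J=D$ and $J=g$ now give
\[
\tfrac d{dt}\|D\|_{\HS}\le|U|\|g\|_{\HS}+32|U|\sigma^2,\qquad \tfrac d{dt}\|g\|_{\HS}\le4d\|D\|_{\HS}.
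\]
We also have $\|g\|_{\HS}\le\|D\|_{\HS}$. So the homogeneous growth rate is at most $\min\{|U|,2\sqrt{d|U|}\}\le K$. Since $D_0=-p_0/N$, the claim follows from the bound on $\sigma_t$.
\end{proof}

\section{Proof of Theorem \ref{particles}}\label{s4}

Put $\Lambda=\lambda^{1-2\delta}$. Call a bond \emph{free} if neither endpoint is resonant. A function $w:\Z^d\to(0,\infty)$ is an \emph{admissible weight} if it is constant outside a finite set, changes by a factor of at most $\Lambda$ across each free bond, and does not change across any other bond.

\subsection{Weighted propagation estimates}

\begin{proposition}\label{weighted}
Let $\vartheta\le1/6$ and let $w$ be admissible.
\begin{itemize}
\item[(i)] For every bosonic $N$-particle state evolved by $H_N$, we have $\langle\dG(w^2)\rangle_t\le2e^{\nu|t|}\langle\dG(w^2)\rangle_0$.
\item[(ii)] Let $H'$ be bounded and self-adjoint on a Hilbert space $\mathcal K$. Let $G_t$ be a continuous self-adjoint family on $\ell^2\otimes\mathcal K$ that commutes with $w$ and has $\|G_t\|\le|U|$. Every solution of $i\dot\Psi=(h\otimes1+1\otimes H'+G_t)\Psi$ satisfies
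\[
\|w\Psi_t\|^2\le2e^{\nu'|t-s|}\|w\Psi_s\|^2 .
\]
\end{itemize}
\end{proposition}
\begin{proof}
We construct an almost conserved operator $Q$ close to $Q_0=\dG(w^2)$.

\textbf{Commutators.} For multi-indices $\beta,\beta'$ of equal degree $j\ge1$, let $\cA_{\beta,\beta'}=N^{1-j}(a^*)^\beta a^{\beta'}$. Write $H_N=\lambda\dG(v)+Y$, where $Y=-\dG(\Delta)+I$ and $I$ is the interaction. The canonical commutation relations give
\begin{align*}
[\dG(v),\cA_{\beta,\beta'}]&=\big((\beta-\beta')\cdot v\big)\cA_{\beta,\beta'},\\
[\dG(\Delta),\cA_{\beta,\beta'}]&=\sum_x\sum_{y\sim x}\big(\beta_x\cA_{\beta-\delta_x+\delta_y,\beta'}-\beta'_x\cA_{\beta,\beta'-\delta_x+\delta_y}\big),\\
[I,\cA_{\beta,\beta'}]&=U\sum_x(\beta_x-\beta'_x)\cA_{\beta+\delta_x,\beta'+\delta_x}+\frac U{2N}\sum_x\big(\beta_x^2-(\beta'_x)^2\big)\cA_{\beta,\beta'} .
\end{align*}
Thus $[Y,\cA_{\beta,\beta'}]$ has real coefficients, and their moduli sum to at most $4dj+3|U|j^2$.

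\textbf{Construction of $Q$.} We have $[H_N,Q_0]=\sum_x\sum_{y\sim x}(w(x)^2-w(y)^2)a_x^*a_y$. Assign the two terms of each bond to the endpoint $o$ with the larger weight. This gives a finite sum $[H_N,Q_0]=\sum_oZ_{1,o}$ over non-resonant sites $o$. For $1\le k\le n$ and $Z_{k,o}=\sum c_{\beta,\beta'}\cA_{\beta,\beta'}$, define
\[
Q_{k,o}=-\sum_{\beta\ne\beta'}\frac{c_{\beta,\beta'}}{\lambda(\beta-\beta')\cdot v}\,\cA_{\beta,\beta'},\qquad Z_{k+1,o}=[Y,Q_{k,o}].
\]
By induction, the following hold for $k\le n+1$.
\begin{itemize}
\item[(a)] The coefficients of $Z_{k,o}$ are real and antisymmetric. In particular, $c_{\beta,\beta}=0$.
\item[(b)] Each monomial in $Z_{k,o}$ has $j\le k$ and is supported in a connected set of at most $k+1$ sites containing $o$.
\item[(c)] For each monomial there are $x\in\supp\beta$ and $y\in\supp\beta'$ with $|x-o|+|y-o|\le k$.
\item[(d)] $\sum|c_{\beta,\beta'}|\le w(o)^2(Cn^2)^k\lambda^{-(1-\delta)(k-1)}$, with $C=C(d,U)$.
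\end{itemize}
Indeed, (b) implies $\beta-\beta'\in\mathcal M(o)$ for $k\le n$, so every denominator has modulus at least $\lambda^{1-\delta}$. This gives the next instance of (d). By (a), $Q_{k,o}$ is self-adjoint with real coefficients, which gives the next instance of (a). Finally, a commutator with $\dG(\Delta)$ moves one index by one step. A commutator with $I$ removes no index and adds no new site. This preserves (b) and (c).

Put $Q=Q_0+\sum_{k=1}^n\sum_oQ_{k,o}$. By (a), $[\lambda\dG(v),Q_{k,o}]=-Z_{k,o}$, and hence $[H_N,Q]=\sum_oZ_{n+1,o}$.

\textbf{Form bounds.} On at most $N$ particles, each annihilation operator has norm at most $\sqrt N$. With $x,y$ as in (c), it follows that
\[
w(o)^2|\langle\Psi,\cA_{\beta,\beta'}\Psi\rangle|\le\Lambda^kw(x)w(y)\|a_x\Psi\|\|a_y\Psi\|\le\Lambda^k\sum_{z\in B_k(o)}w(z)^2\|a_z\Psi\|^2 .
\]
Use (d), sum over $o$, and note that $|B_k|\le(2d+1)^k$. With $C_0=(2d+1)C$, we obtain $\pm\sum_oQ_{k,o}\le\vartheta^kQ_0$ and $\pm i\sum_oZ_{k,o}\le\lambda\vartheta^kQ_0$. Thus
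\begin{equation}\label{Q}
\pm(Q-Q_0)\le2\vartheta Q_0,\qquad \pm i[H_N,Q]\le\lambda\vartheta^{n+1}Q_0 .
\end{equation}
In particular, $\frac23Q_0\le Q\le\frac43Q_0$. Gronwall's lemma for $\langle Q\rangle_t$ proves (i).

For (ii), use \eqref{Q} with $N=1$. It provides $Q=w(1+\mathcal E)w$ on $\ell^2$ with $\|\mathcal E\|\le2\vartheta$ and $\pm i[h,Q]\le\lambda\vartheta^{n+1}w^2$. Since $G_t$ commutes with $w$,
\[
\pm i[G_t,Q]=\pm w\,i[G_t,\mathcal E]\,w\le4|U|\vartheta w^2 .
\]
Also $H'$ commutes with $Q$. Now apply Gronwall's lemma to $\langle\Psi_t,Q\Psi_t\rangle$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{particles}}
Let $\sd(x,y)$ be the least number of free bonds on a path from $x$ to $y$. The minimum is attained on a self-avoiding path, where each resonant site affects at most two bonds. So (NR) gives
\begin{equation}\label{dist}
\sd(x,y)\ge(1-\delta)|x-y|\qquad\text{if }|x-y|>\rho_0\text{ and }|x-y|^2\ge|x| .
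\end{equation}
For $\rho\ge\rho_0$, the weight
\begin{equation}\label{w}
w(x)=\Lambda^{-\min\{\sd(B_r,x),\,(1-\delta)\rho\}}
\end{equation}
is therefore admissible. It satisfies $w\le1$ everywhere, $w=1$ on $B_r$, and $w^2\le\lambda^{-(2-6\delta)\rho}$ outside $B_R$. Proposition \ref{weighted}(i) proves the theorem. \qed

\section{Proof of Theorem \ref{main}}\label{s5}

Let $w$ be given by \eqref{w}. We regard $\psi_t$ as an element of $\ell^2\otimes\mathcal K$, where $\mathcal K$ is the bosonic space of the last $N-1$ particles. There,
\[
H_N=h\otimes1+1\otimes H'+W,\qquad W=\frac UN\sum_x\one_x\otimes a_x^*a_x,
\]
with $H'$ the generator of $\chi_t$. Proposition \ref{weighted}(ii) applies to this dynamics. It also applies to the one-body dynamics generated by $h+U|\varphi_t|^2$, so
\begin{equation}\label{wphi}
\|w\varphi_t\|\le\sqrt2\,e^{\nu't/2}\|w\varphi_0\| .
\end{equation}

Put $F_t=W-U|\varphi_t|^2\otimes1=U\sum_x\one_x\otimes\cF_t(\one_x)$ and $\Theta_t=\psi_t-\varphi_t\otimes\chi_t$. Then $\Theta_0=0$ and
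\[
i\dot\Theta_t=H_N\Theta_t+F_t(\varphi_t\otimes\chi_t).
\]
By \eqref{two}, $\|wF_t(\varphi_t\otimes\chi_t)\|\le4|U|\sigma_t\|w\varphi_t\|$. Duhamel's formula and \eqref{wphi} give
\begin{equation}\label{Theta}
\|w\Theta_t\|\le Ce^{\nu't/2}\|w\varphi_0\|\int_0^t\sigma_s\,ds .
\end{equation}
This is of order $N^{-1/2}$. The component of $\Theta_t$ along $\chi_t$ is of order $N^{-1}$, as we now show. The function $\zeta_t(x)=\langle\chi_t,\Theta_t(x,\cdot)\rangle_{\mathcal K}$ vanishes at $t=0$ and solves
\[
i\dot\zeta(x)=\big((h+U|\varphi|^2)\zeta\big)(x)+UD(x,x)\varphi(x)+U\langle\cF(\one_x)\chi,\Theta(x,\cdot)\rangle_{\mathcal K}.
\]
The weighted norm of the last two terms is at most $|U|(\|D\|_{\HS}\|w\varphi\|+4\sigma\|w\Theta\|)$. Hence
\begin{equation}\label{zeta}
\|w\zeta_t\|\le Ce^{\nu't/2}\|w\varphi_0\|\,\mathcal I_t,\qquad \mathcal I_t:=\int_0^t\|D_s\|_{\HS}\,ds+\Big(\int_0^t\sigma_s\,ds\Big)^2 .
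\end{equation}

Taking the partial trace of $|\psi_t\rangle\langle\psi_t|$ yields
\[
\tfrac1N\gamma_t-p_t=|\zeta_t\rangle\langle\varphi_t|+|\varphi_t\rangle\langle\zeta_t|+\Tr_{\mathcal K}|\Theta_t\rangle\langle\Theta_t| .
\]
Since $w=1$ on $B_r$, the bounds \eqref{wphi}--\eqref{zeta} imply
\[
\Err_{B_r}(t)\le2\|w\zeta_t\|\|w\varphi_t\|+\|w\Theta_t\|^2\le Ce^{\nu't}\|w\varphi_0\|^2\,\mathcal I_t .
\]
Now $\|w\varphi_0\|^2\le\lambda^{-(2-6\delta)\rho}$, and $\mathcal I_t\le C(1+t)^4e^{Kt}/N$ by Proposition \ref{global}. This proves the first bound in the theorem.

By Theorem \ref{particles}, $\frac1N\Tr(\one_{B_r}\gamma_t)\le2e^{\nu t}\lambda^{-(2-6\delta)\rho}$. Letting $N\to\infty$ and using the first bound, we get the same estimate for $\|\one_{B_r}\varphi_t\|^2$. The sum of these two quantities bounds $\Err_{B_r}(t)$, which proves the second bound. \qed

\begin{remark}\label{abstract}
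The proof of the first bound uses the potential only through Proposition \ref{weighted}(ii). Suppose, instead of (NR), that
\[
|e^{-ith}(x,y)|\le C_1e^{|x|-\gamma|x-y|},\qquad t\ge0,
\]
with $C_1\ge1$, as provided by (C1) of \cite{LRZb}. Take $w(x)=\exp(-\frac\gamma2\min\{(|x|-r)_+,\rho\})$. The kernel of $we^{-ith}w^{-1}-e^{-ith}$ vanishes unless $x\ne y$ and $\min\{|x|,|y|\}\le R$. Since $e^{-ith}$ has a symmetric kernel, the Schur test bounds the norm of this difference by $\epsilon_0=C_dC_1e^{R-\gamma/2}$ for $\gamma\ge1$.

For small $\epsilon_0$, the operator $Q=\int_0^1e^{ith}w^2e^{-ith}dt$ then satisfies $\pm(Q-w^2)\le3\epsilon_0w^2$ and $\pm i[h,Q]\le3\epsilon_0w^2$. The proof of Proposition \ref{weighted}(ii) applies to this $Q$. Thus, once $\gamma\ge2R+2\log C_1+C(d,U)$,
\[
\Err_{B_r}(t)\le CN^{-1}e^{(K+1)t-\gamma\rho}\qquad\text{for all }t\ge0 .
\]
\end{remark}

\section{Proof of Theorem \ref{lower}}\label{s6}

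We construct two Hartree solutions whose initial data are much closer than $N^{-1/2}$ and which later separate. The corresponding many-body states stay close by unitarity. A tail estimate then shows that the Hartree approximation fails inside $B_r$.

\subsection{An unstable stationary state}
Let $E=\lambda/2$. For real $\phi$, define the real-linear operator
\[
\cL u=-i\big[(h-E)u+U\phi^2(2u+\bar u)\big].
\]

\begin{lemma}\label{unstable}
Let $\delta>0$ be small in terms of $U$, and let $\lambda$ be large. There is an event $\Omega$ of positive probability on which the following hold.
\begin{itemize}
\item[(i)] There is a real solution of $(h-E)\phi+U\phi^3=0$ with $|\phi(x)|\le C\Lambda^{-|x|}$ and $\|\phi\|\le1-1/C$.
\item[(ii)] There are a real $\kappa$ with $|\kappa-\kappa(U)|\le2\delta$ and a projection $Pu=\mathsf l(u)\xi$ commuting with $\cL$, where $\mathsf l$ is a real functional, such that
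\[
\cL\xi=\kappa\xi,\qquad \|\mathsf l\|+\|\xi\|\le C,\qquad \|e^{t\cL}(1-P)\|\le Ce^{\delta t}\quad(t\ge0).
\]
\item[(iii)] There is a unit vector $\xi^0$ supported in $\{0,e_1,2e_1\}$ with $\mathsf l(\xi^0)=1$. On one of these sites, $|\xi|\ge1/2$.
\end{itemize}
The constant $C$ depends only on $d,U,\delta,\lambda$.
\end{lemma}
\begin{proof}
\textbf{An isolated cluster.} Suppose first that $U>0$. Choose a mass $m\in(0,1)$ close to one and put $g=Um$. We use one of two clusters $\cC$, with potential $V^0$ and state $\phi^0$:
\begin{align*}
\cC&=\{0,e_1\},& V^0&=-(1+\tfrac g2)(1,1),& \phi^0&=\sqrt{m/2}\,(1,-1);\\
\cC&=\{0,e_1,2e_1\},& V^0&=(-\tfrac g2,b,-\tfrac g2),& \phi^0&=\sqrt{m/2}\,(1,0,-1).
\end{align*}
The first is used only when $g>2$. In the second, $b=g/k^2$, where $k^3+2k=g$. Let
\[
L_-=-\Delta_\cC+V^0+U(\phi^0)^2,\qquad L_+=L_-+2U(\phi^0)^2 .
\]
Then $L_-\phi^0=0$. The linearization at $\phi^0$ acts on real and imaginary parts as $\cL^0=\left(\begin{smallmatrix}0&L_-\\-L_+&0\end{smallmatrix}\right)$. Its eigenvalues $z$ solve $\det(z^2+L_-L_+)=0$.

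On vectors that are odd under reflection of $\cC$, we have $L_-=0$ and $L_+=g$. On even vectors, the first cluster has $L_-=-2$ and $L_+=g-2$, so $z^2=2(g-2)$. The second has
\[
L_-=\begin{pmatrix}0&-\sqrt2\\-\sqrt2&b\end{pmatrix},\quad L_+=\begin{pmatrix}g&-\sqrt2\\-\sqrt2&b\end{pmatrix},\quad z^4+(4+b^2)z^2-2(gb-2)=0 .
\]
Here $gb=b^2k^2=(k^2+2)^2$. So one root is $z^2=k^2$, and the other is negative.

In both cases $L_+$ is invertible, and $\cL^0$ has exactly one eigenvalue $\kappa^0$ with positive real part, which is real and simple. Choose the cluster and $m$ so that $|\kappa^0-\kappa(U)|\le\delta$. Let $\xi^0$ be a corresponding unit eigenvector. For $U<0$, take the data for $|U|$ and replace $(V^0,\phi^0)$ by $(-V^0,(-1)^{x_1}\phi^0)$. This replaces $L_\pm$ by $-L_\pm$ up to conjugation.

\textbf{The event $\Omega$.} Let $h^{\rm out}$ be the restriction of $h$ to $\Z^d\setminus\cC$. The fractional moment bound of Aizenman and Molchanov (\cite{AM}; see also \cite[Chapter 6]{AW}) states that, for large $\lambda$ and uniformly in $z\notin\mathbb R$,
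\[
\mathbb E\,|(h^{\rm out}-z)^{-1}(x,y)|^{1/2}\le(C_d\lambda^{-1/2})^{|x-y|+1}.
\]
Consequently, the sums
\[
\Sigma_j=\sum_{x,y\notin\cC}(1+|y|)^{-d-1}\lambda^{(1-\delta)(|x-y|+1)/2}\,|(h^{\rm out}-E-i/j)^{-1}(x,y)|^{1/2}
\]
have expectation $O(\lambda^{-\delta/2})$. Let $\Omega$ be the event that
\[
\liminf_j\Sigma_j<1,\qquad |\lambda v-E|\ge\sqrt\lambda\ \text{ at distance one from }\cC,\qquad |\lambda v-E-V^0|\le\lambda^{-1}\text{ on }\cC .
\]
The probability of the first two conditions tends to one as $\lambda\to\infty$, by Fatou's lemma. The third is independent of them and has positive probability. So $\mathbb P(\Omega)>0$.

On $\Omega$, take the real part of a subsequential pointwise limit of the resolvents. This is a kernel $G$ with
\[
(h^{\rm out}-E)G=1,\qquad |G(x,y)|\le(1+|y|)^{2d+2}\lambda^{-(1-\delta)(|x-y|+1)} .
\]

\textbf{The stationary state.} Equip real sequences with the norm $\|\phi\|_*=\sup_x\Lambda^{\dist(x,\cC)}|\phi(x)|$. Split $\phi=\phi_{\rm in}+\phi_{\rm out}$ according to $\cC$ and its complement. Consider the map
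\[
\phi\mapsto\Big(\phi_{\rm in}-L_+^{-1}\one_\cC\big((h-E)\phi+U\phi^3\big),\ \ G\one_{\cC^c}\big(\Delta\phi_{\rm in}-U\phi_{\rm out}^3\big)\Big).
\]
The bound on $G$ gives
\[
\|Gf\|_*\le\lambda^{-(1-\delta)}\sum_y(1+|y|)^{2d+2}\Lambda^{\dist(y,\cC)}|f(y)| .
\]
So, on bounded sets, the second component has size and Lipschitz constant $O(\lambda^{-\delta})$. In the first component, the term $L_+(\phi_{\rm in}-\phi^0)$ cancels. What remains, besides $\phi^0$, is of second order in $\phi_{\rm in}-\phi^0$ or has a coefficient $O(\Lambda^{-1})$.

Thus the map moves $\phi^0$ by $O(\lambda^{-\delta})$, and it has Lipschitz constant $O(\lambda^{-\delta/2})$ on the ball $\|\phi-\phi^0\|_*\le\lambda^{-\delta/2}$. Its fixed point satisfies (i).

\textbf{The spectrum.} Let $\Delta_\partial$ be the part of $\Delta$ that joins $\cC$ to its complement, and let $h'=h+\Delta_\partial$. On the corresponding bonds set $S(x,y)=(\lambda v(x)-\lambda v(y))^{-1}$, and set $S(x,y)=0$ otherwise. Then $\|S\|=O(\lambda^{-1/2})$ and $[\lambda v,S]=\Delta_\partial$. Therefore
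\[
h(1+S)-(1+S)h'=-[\Delta-\Delta_\partial,S]-\Delta_\partial S=O(\lambda^{-1/2}).
\]
It follows that, as $\lambda\to\infty$ and uniformly on $\Omega$,
\[
\big\|(1+S)^{-1}\cL(1+S)-\cL^0\oplus\big(-i(h^{\rm out}-E)\big)\big\|\to0 .
\]

Pass to the complexification, on which the second summand is skew-adjoint. The resolvent of the direct sum is bounded uniformly in $\lambda$ on $\{\re z\ge\delta,\ |z-\kappa^0|\ge\delta\}$. By a Neumann series, the same is true for $\cL$, and its Riesz projection $P$ around $\kappa^0$ is within $o(1)$ of that of the direct sum. So the spectrum of $\cL$ in $\re z\ge\delta$ is one simple eigenvalue $\kappa$. It is real because $\cL$ is a real operator.

Put $\xi=P\xi^0$. Then $\|\xi-\xi^0\|=o(1)$, which gives (iii). To bound $e^{t\cL}(1-P)$, integrate $e^{tz}(z-\cL)^{-1}$ around a rectangle with right side on $\re z=\delta$ that encloses the rest of the spectrum.
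\end{proof}

\subsection{The tail of the unstable mode}
We may assume $\varepsilon<1$. Put $a=\varepsilon/40$ and $\eta=\lambda^{-a\rho}$. We choose first $\delta$ small, then $\lambda$ large, and finally $\rho$ large. By Proposition \ref{random}, we may assume (NR) and $\nu'\le\delta$.

We write $A\lessapprox B$ if $A\le\lambda^{C\delta\rho}B$ for all large $\rho$, where $C$ depends only on $d,U,\tau$. This absorbs constants that depend on $\lambda$ or on the realization, as well as the factors $T$, $e^{\delta T}$ and $\lambda^{O(\sqrt\rho)}$. We write $A\approx B$ if the bound holds in both directions. Only finitely many such estimates are combined, so we can choose $\delta$ to make all the resulting losses smaller than $\eta^{-1/10}$.

By the ergodic theorem, the integers $j\ge0$ with $v(\cdot+je_1)\in\Omega$ almost surely have a positive asymptotic density. For large $\rho$, one of them lies in $[R+a\rho,R+2a\rho]$. From now on, $\phi,\cL,\xi,\xi^0$ are the objects of Lemma \ref{unstable} translated to $x_0=je_1$.

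\begin{lemma}\label{tail}
There are a ball $X=B_1(y)\subset B_r$, an admissible weight $w\le1$ with $w\ge\Lambda^{-1}$ on $X$, and a number $\mu\in[\eta^4\lambda^{-\rho},\lambda^{-\rho}]$ such that
\[
|\xi(y)|\gtrapprox\mu,\qquad \|w\phi\|_\infty+\|w\phi^2\|+\|w\xi\|+\|w\xi^0\|\lessapprox\mu .
\]
\end{lemma}
\begin{proof}
Consider any $y$ with $\ell=|y-x_0|\le3\rho$. Let $w(x)=\Lambda^{-\min\{\sd(y,x),\ell\}}$. By \eqref{dist},
\[
\sd(y,x)\ge(1-\delta)|x-y|-\rho_0-\sqrt{|y|}.
\]
Also $\min\{|x-y|,\ell\}+|x-x_0|\ge\ell$. Hence $\|w\phi\|_\infty$, $\|w\phi^2\|$ and $\|w\xi^0\|$ are all $\lessapprox\lambda^{-\ell}$. The eigenvalue equation gives
\[
\xi=-iU\int_0^\infty e^{-\kappa t}e^{-it(h-E)}\phi^2(2\xi+\bar\xi)\,dt .
\]
By Proposition \ref{weighted}(ii) and $\nu'<\kappa$, we conclude that
\begin{equation}\label{xiup}
|\xi(y)|\le\|w\xi\|\lessapprox\lambda^{-|y-x_0|}.
\end{equation}

To choose $y$, evaluate the eigenvalue equation at $x-e_1$ and solve for $\xi(x)$. Since $|\lambda v-E|\le\lambda/2$, there is $x'\in B_1(x-e_1)\setminus\{x\}$ with $|\xi(x')|\ge|\xi(x)|/\lambda$. The step from $x$ to $x'$ has length at most two, and it lowers the first coordinate by one or two.

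Start from the site in Lemma \ref{unstable}(iii). Iterate until reaching a site $y$ with $y_1\le r-a\rho$ if $d\ge2$, or with $y_1\le r-1$ if $d=1$. Then $|\xi(y)|\gtrapprox\lambda^{-(j-y_1)}$ and $|y-x_0|\le3\rho$. Comparison with \eqref{xiup} gives
\[
j-y_1\le|y-x_0|\le j-y_1+C\delta\rho .
\]
Thus the remaining coordinates of $y$ are $O(\delta\rho)$. For small $\delta$, it follows that $B_1(y)\subset B_r$ and $\rho\le\ell\le(1+4a)\rho$. Take $\mu=\lambda^{-\ell}$.
\end{proof}

\subsection{Two Hartree solutions}
The function $e^{-iEt}(\phi+u(t))$ solves \eqref{NLS} exactly when
\begin{equation}\label{u}
\dot u=\cL u+\cQ(u),\qquad \cQ(u)=-iU\big(\phi(u^2+2|u|^2)+|u|^2u\big).
\end{equation}
For bounded arguments, $|\cQ(u)-\cQ(u')|\le C(|u|+|u'|)|u-u'|$ pointwise. The next lemma removes the tail of $\phi$ from $B_R$ without triggering the instability, and then triggers it at a chosen time.

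\begin{lemma}\label{solutions}
There is a solution $u$ of \eqref{u} such that $\phi+u(0)$ vanishes on $B_R$ and $\sup_{[0,T]}\|u\|\lessapprox\eta$.

Let $t_1\le T$ be such that $s_1=\eta e^{-\kappa t_1}\le\eta^2$. Let $u+z$ solve \eqref{u} with $z(0)=s_1\xi^0$. Then
\[
\|\one_X(z(t_1)-\eta\xi)\|\lessapprox\eta^2\mu .
\]
\end{lemma}
\begin{proof}
Put $u_*=-\one_{B_R}\phi$, so that $\|u_*\|\lessapprox\eta$. For $u\in C([0,T];\ell^2)$, define
\begin{align*}
c(t)&=-\int_t^Te^{\kappa(t-s)}\mathsf l(\cQ(u(s)))\,ds,\qquad s_0=c(0)-\mathsf l(u_*),\\
(\mathcal Tu)(t)&=c(t)\xi+e^{t\cL}(1-P)(u_*+s_0\xi^0)+\int_0^te^{(t-s)\cL}(1-P)\cQ(u(s))\,ds .
\end{align*}
Then $\|\mathcal T0\|\lessapprox\eta$, and on the ball of radius $\eta^{1/2}$ the Lipschitz constant of $\mathcal T$ is $\lessapprox\eta^{1/2}$. Its fixed point solves \eqref{u}, has size $\lessapprox\eta$, and satisfies $u(0)=u_*+s_0\xi^0$. Since $\xi^0$ vanishes on $B_R$, so does $\phi+u(0)$.

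Next, $\|e^{t\cL}\|\le Ce^{\kappa t}$ and $T\eta^{1/2}\to0$. Duhamel's formula and a continuity argument give $\|z(t)\|\le Cs_1e^{\kappa t}\le C\eta$ for $t\le t_1$. The remainder $\tilde z(t)=z(t)-s_1e^{\kappa t}\xi$ solves
\[
\partial_t\tilde z=\cL\tilde z+\cQ(u+z)-\cQ(u),\qquad \tilde z(0)=s_1(1-P)\xi^0 .
\]
Therefore $\|\tilde z(t)\|\lessapprox s_1+\eta s_1e^{\kappa t}\lessapprox\eta^2$.

Now write the same equation as $\partial_t\tilde z=-i(h-E)\tilde z+F$. Pointwise,
\[
|F|\le C\phi^2|\tilde z|+C(|u|+|z|)(|\tilde z|+\eta|\xi|).
\]
Lemma \ref{tail} gives $\|wF\|\lessapprox\eta^2\mu+\eta\|w\tilde z\|$ and $\|w\tilde z(0)\|\lessapprox\eta^2\mu$. By Proposition \ref{weighted}(ii),
\[
\sup_{[0,t_1]}\|w\tilde z\|\lessapprox\eta^2\mu+\eta\sup_{[0,t_1]}\|w\tilde z\| .
\]
Absorb the last term and use $w\ge\Lambda^{-1}$ on $X$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{lower}}
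Suppose that the conclusion fails for some permitted $N$. Since $\lambda^{-(2+\varepsilon)\rho}\le\eta^3\mu^2$, we then have
\begin{equation}\label{contra}
\Err_X(t)\le\eta^3\mu^2
\end{equation}
for all $t\le T$ and all normalized, compactly supported data vanishing on $B_R$.

\textbf{Stability of the Hartree flow in $X$.} Let $\varphi_0,\varphi_0'$ be two such data. For a suitable phase $\omega$, the vector $\Psi=\varphi_0^{\otimes N}-e^{i\omega}(\varphi_0')^{\otimes N}$ satisfies
\[
\|\Psi\|^2=2-2|\langle\varphi_0,\varphi'_0\rangle|^N\le N\|\varphi_0-\varphi_0'\|^2 .
\]
It has no particles in $B_R$. Let $\one_X$ act on the first particle, and apply Theorem \ref{particles} to $\Psi$ and to both product states. This gives
\[
\tfrac1N\|\one_X(\gamma_t-\gamma'_t)\one_X\|\le\|\one_X\Psi_t\|\big(\|\one_X\psi_t\|+\|\one_X\psi_t'\|\big)\lessapprox\sqrt N\,\|\varphi_0-\varphi_0'\|\lambda^{-2\rho}.
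\]
Together with \eqref{contra}, we obtain for $t\le T$
\begin{equation}\label{stab}
\big\|\one_X\big(|\varphi_t\rangle\langle\varphi_t|-|\varphi'_t\rangle\langle\varphi'_t|\big)\one_X\big\|\lessapprox\eta^3\mu^2+\sqrt N\,\|\varphi_0-\varphi_0'\|\lambda^{-2\rho}.
\end{equation}

The bound \eqref{stab} extends to all data that vanish on $B_R$ and have norm at most a fixed number below one. To see this, truncate both data to $B_k$ and put their missing mass on the site $(k+1)e_1$. This increases their distance by at most a constant factor. As $k\to\infty$, the solutions of \eqref{NLS} converge pointwise to the original ones, by the Arzel\`a--Ascoli theorem and uniqueness of bounded solutions. In particular, \eqref{stab} applies to the two solutions of Lemma \ref{solutions}.

\textbf{Choice of times.} Define $T_0$ by $e^{-\kappa(T-T_0)}=\eta^6$. The hypothesis on $N$ gives
\[
1\le\sqrt N\le\eta^{20}e^{\kappa(U)T}\le\eta^{16}e^{\kappa T}.
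\]
So $T_0>0$, and $s_1\le\sqrt Ns_1\le\eta^{11}$ for every $t_1\in[T_0,T]$.

Fix such a $t_1$. Put $f=\one_X(\phi+u(t_1))$ and $Z=\one_Xz(t_1)$. By Lemmas \ref{tail} and \ref{solutions}, $\|Z\|\approx\eta\mu$. Since $\eta^{11}\lambda^{-2\rho}\le\eta^3\mu^2$, the bound \eqref{stab} becomes
\begin{equation}\label{rank}
\big\|\,|f\rangle\langle Z|+|Z\rangle\langle f|+|Z\rangle\langle Z|\,\big\|\lessapprox\eta^3\mu^2\lessapprox\eta\|Z\|^2 .
\end{equation}

\textbf{The contradiction.} Taking the expectation of the operator in \eqref{rank} in $Z/\|Z\|$ gives
\[
\big|2\re\langle Z,f\rangle+\|Z\|^2\big|\lessapprox\eta\|Z\|^2,
\]
so $\|f\|\ge\|Z\|/3$. Applying the same operator to $Z$ shows that the component of $f$ orthogonal to $Z$ has norm $\lessapprox\eta\|Z\|$. By Lemma \ref{solutions}, $Z$ equals $\eta\one_X\xi$ up to a relative error $\lessapprox\eta$. Hence there is $c\in\mathbb C$ with
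\begin{equation}\label{parallel}
\|f-c\one_X\xi\|\lessapprox\eta\|f\|,\qquad |f(y)|\approx\|f\|\gtrapprox\eta\mu .
\end{equation}
On the other hand, Proposition \ref{weighted}(ii) with the weight \eqref{w} gives
\begin{equation}\label{fup}
\|f\|\lessapprox\lambda^{-\rho}.
\end{equation}

Now regard $f$ as a function of $t_1$. Because $X=B_1(y)$, the Hartree equation and the eigenvalue equation at $y$ read
\begin{align*}
\dot f(y)&=-i\big((h-E)f\big)(y)-iU|f(y)|^2f(y),\\
\kappa\xi(y)&=-i\big((h-E)\xi\big)(y)-iU\phi(y)^2\big(2\xi(y)+\overline{\xi(y)}\big).
\end{align*}
Use \eqref{parallel}, \eqref{fup} and $|\phi(y)|\lessapprox\mu$. We find
\[
|\dot f(y)-\kappa f(y)|\lessapprox\eta|f(y)|\qquad\text{throughout }[T_0,T].
\]
So $|f(y)|$ grows over this interval by a factor of at least $\frac12\eta^{-6}$. By \eqref{parallel} at time $T_0$, its value at time $T$ satisfies
\[
|f(y)|\gtrapprox\eta^{-5}\mu\ge\eta^{-1}\lambda^{-\rho}.
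\]
This contradicts \eqref{fup}. \qed

\section{Proofs of Propositions \ref{qp} and \ref{random}}\label{s7}

There are at most $(2d)^{2n}$ connected sets of at most $n+1$ sites containing a given site. Each supports at most $2^{4n+2}$ integer vectors of $\ell^1$-norm at most $2n$. Thus $|\mathcal M(0)|\le C_d^n$ for some $C_d\ge2$.

\begin{proof}[Proof of Proposition \ref{qp}]
Fix $n>(M+1)/\delta$. Then $\vartheta\le1/6$ and $\nu\le\lambda^{-M}$ for large $\lambda$. For $m\in\mathcal M(0)$, algebraic independence gives $\hat m=\sum_zm(z)e^{2\pi iz\cdot\alpha}\ne0$. The site $x$ is resonant through the translate of $m$ exactly when
\[
\big|\re\big(\hat m\,e^{2\pi i(\theta+x\cdot\alpha)}\big)\big|<\lambda^{-\delta}.
\]
If this holds at two sites $x\ne x'$, then $\dist(2(x-x')\cdot\alpha,\Z)\le C\lambda^{-\delta}$. Since $2z\cdot\alpha\notin\Z$ for $z\ne0$, this forces $|x-x'|\ge\ell_*:=4|\mathcal M(0)|/\delta$ for large $\lambda$, uniformly in $\theta$.

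A self-avoiding path of $\ell\ge\ell_*$ steps therefore contains at most $|\mathcal M(0)|(1+\ell/\ell_*)\le\delta\ell/2$ resonant sites. So (NR) holds with $\rho_0=\ell_*$. It holds with $\rho_0=0$ unless $B_{2\ell_*^2}$ contains a resonant site, and the set of such $\theta$ has measure $O(\lambda^{-\delta})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{random}]
Take $n=\lfloor\delta\log\lambda/(4\log C_d)\rfloor$. For large $\lambda$ we have $\vartheta\le\lambda^{-\delta/2}$, which gives the bound on $\nu$. Each $m\cdot v$ has a density bounded by one. So a site is resonant with probability at most $2C_d^n\lambda^{-\delta}\le\lambda^{-\delta/2}$. These events are independent for sites at mutual distances greater than $2n$.

Suppose that a path of $\ell$ steps violates (NR). Then it contains
\[
k=\big\lceil\delta\ell/(2|B_{2n}|)\big\rceil
\]
resonant sites at mutual distances greater than $2n$. List them in the order of the path. Their successive displacements, beginning at the starting point, have total length at most $\ell$. For a given starting point, the number of such lists is at most
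\[
e^k\Big(\sum_ze^{-k|z|/\ell}\Big)^k\le(C\ell/k)^{dk}.
\]
Here $\ell/k\le2|B_{2n}|/\delta$ is bounded by a power of $\log\lambda$. For large $\lambda$, the probability of a violation at length $\ell$ is therefore at most $|B_{\ell^2}|\lambda^{-\delta k/4}$. The sum over $\ell\ge1$ is at most
\[
(\log\lambda)^C\sum_{k\ge1}k^{2d}\lambda^{-\delta k/4},
\]
which tends to zero as $\lambda\to\infty$. By the Borel--Cantelli lemma, there are almost surely only finitely many violating lengths. Let $\rho_0$ be the largest of them, or zero if there are none.
\end{proof}

\end{document}
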